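\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\e}{\varepsilon}
\newcommand{\g}{\gamma}
\newcommand{\one}{\mathbf 1}
\newcommand{\env}{\mathrm{env}}

\begin{document}

\title[A short proof for $L^2$--perturbed random walks]{A short proof of the limit theorems for $L^2$--perturbed random walks in dynamic random environments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Avena, Blondel and Faggionato studied perturbed random walks on $\Z^d$ driven by a Markovian environment that satisfies the Poincar\'e inequality w.r.t.\ its stationary law $\mu$. We give a short proof of their main theorem, which provides the steady state of the environment seen by the walker, a law of large numbers, and series for the steady state and the speed. The proof rests on one energy estimate, on Birkhoff's theorem, and on the fact that a walker with bounded rates can stand still whatever the environment does. The same tools give their localization results and their invariance principle. Several hypotheses become unnecessary: the steady state is always equivalent to $\mu$, a first moment suffices for the law of large numbers, and the diffusion matrix is non-degenerate exactly when the allowed jumps span $\R^d$.
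\end{abstract}
\maketitle

\section{Introduction}

Limit theorems for a random walk in a dynamic random environment usually require the environment to forget its past quickly. For environments that mix uniformly in the initial configuration there are general results based on regeneration times \cite{AdHR}, martingale approximation \cite{DKL} and couplings \cite{RV}. Weaker forms of mixing are treated in \cite{BV} and, in dimension one, in \cite{BHT}. Avena, Blondel and Faggionato \cite{ABF} assume only a Poincar\'e inequality w.r.t.\ a stationary law $\mu$, which allows for kinetically constrained models \cite{ABF2}. In exchange, their walk is a small perturbation of a walk from which the environment is seen in the stationary law $\mu$.

In this note we give a shorter proof of their main result, \cite[Theorem 1]{ABF}, and of the general perturbation theorem behind it, \cite[Theorem 5]{ABF}. We keep the whole range of the perturbation parameter and all the constants. The other three theorems of \cite{ABF} then follow quickly, so we prove them too. No result of \cite{ABF} is used.

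The main simplification comes from an elementary observation. With probability at least $e^{-\lambda t}$, whatever the environment does, the walker stays at the origin up to time $t$, and then it sees the environment itself. Hence an almost sure identity for the process seen by the walker forces one for the bare environment, to which the Poincar\'e inequality applies. This shows in a few lines that the steady state is equivalent to $\mu$, where \cite{ABF} expands over the jumps of both walkers under additional conditions on the rates. It also identifies the kernel of the diffusion matrix. That step replaces \cite[Section 12]{ABF}, which compares the two walkers through a coupling, fourth moment bounds and a variational formula.

There are three further savings. First, we never expand the perturbed semigroup. A differential inequality gives the steady state, and its series comes from iterating one identity. Second, we observe the walker at integer times, where its increments are stationary and ergodic. The law of large numbers is then Birkhoff's theorem, and continuous-time martingales and their brackets are not needed. Third, we localize the steady state by running the walk up to one well chosen time, instead of estimating each term of the series.

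Most of these tools are classical, and we indicate their origin. Besides \cite{ABF}, the closest work is that of Komorowski and Olla \cite{KO}. Under a spectral gap they construct and expand the invariant density, and prove exponential convergence of $L^2$ densities. Our energy estimate is the usual Poincar\'e--Gronwall computation, and is the counterpart of that convergence for observables. Neumann series for steady states are also standard, see e.g.\ \cite[Section 2.3]{IOS}. Studying the zero set of an invariant density goes back at least to Kozlov \cite{Ko}. The possibility of standing still is what Bethuelsen and V\"ollering \cite{BV} call ellipticity in the time direction; they assume it, in discrete time, to obtain ergodicity. For the invariance principle we use Gordin's method \cite{Go}, as in \cite{DKL}. The remark that zero variance makes the displacement a coboundary is also in \cite{DKL}. There, and in \cite{RV}, degeneracy is excluded by using that the corrector is bounded. The Poincar\'e inequality gives no such bound, and the motionless walker takes its place. For static environments, degenerate directions are described in terms of the allowed jumps in \cite{RAS}.

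\medskip
\noindent{\bf Outline of the paper.}
Section \ref{s:rw} states the results on random walks and Section \ref{s:gen} the general perturbation theorem; the five theorems are numbered as in \cite{ABF}. Sections \ref{s:p5}--\ref{s:p1} contain the complete proof of the main theorem. Sections \ref{s:p23} and \ref{s:p4} deal with localization and with the invariance principle.

\section{Random walks in a dynamic random environment}\label{s:rw}

Let $\Omega=S^{\Z^d}$ with $S$ a compact Polish space, and let $\tau_x\eta(y)=\eta(x+y)$. Given a probability measure $\mu$, we write $\|\cdot\|$ for the norm of $L^2(\mu)$ and for the operator norm, and we set $\bar f=f-\mu(f)$. A generator $A$ in $L^2(\mu)$ satisfies the \emph{Poincar\'e inequality} with constant $\g>0$ if
\begin{equation}\label{poinc}
-\mu(fAf)\ge\g\|f\|^2\qquad\text{for all $f\in\cD(A)$ with $\mu(f)=0$.}
\end{equation}

\subsection{Processes and assumptions}
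The following hypotheses are those of \cite{ABF}, regrouped.

\begin{assumption}\label{a:env}
The environment $(\sigma_t)_{t\ge0}$ is a c\`adl\`ag Feller process on $\Omega$ with a translation invariant stationary law $\mu$. Its semigroup $S_\env(t)$ on $L^2(\mu)$ commutes with translations, and its generator $L_\env$ satisfies \eqref{poinc}.
\end{assumption}

\begin{assumption}\label{a:rates}
The rates $r(y,\cdot)$ and $r_\e(y,\cdot)=r(y,\cdot)+\hat r_\e(y,\cdot)$, $y\in\Z^d$, are continuous, nonnegative, and zero for $y=0$. Moreover, with $n=1$,
\begin{equation}\label{mom}
\sum_y|y|^n\Big(\sup_\eta r(y,\eta)+\sup_\eta|\hat r_\e(y,\eta)|\Big)<\infty .
\end{equation}
\end{assumption}

The \emph{perturbed walker} $X_t$ starts at $0$ and jumps from $x$ to $x+y$ at rate $r_\e(y,\tau_x\sigma_t)$. It sees the environment $\eta_t=\tau_{X_t}\sigma_t$. We write $P_\nu,E_\nu$ when $\sigma_0$ has law $\nu$, and $P_\eta,E_\eta$ when $\sigma_0=\eta$. The \emph{unperturbed walker} has rates $r$ instead. For $q\in\{r,r_\e,\hat r_\e\}$ put
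\[
J_qf(\eta)=\sum_yq(y,\eta)\,[f(\tau_y\eta)-f(\eta)] .
\]
These operators are bounded on $C(\Omega)$ and, as $\mu$ is translation invariant, on $L^2(\mu)$. Let $\cL_\env$ be the generator of the environment in $C(\Omega)$, with domain $\cD$.

\begin{assumption}\label{a:feller}
The environments seen by the unperturbed and by the perturbed walker are Feller processes with generators $\cL_\env+J_r$ and $\cL_\env+J_{r_\e}$, both with domain $\cD$. The first of them has $\mu$ as a stationary law.
\end{assumption}

\begin{assumption}\label{a:small}
The operator $\hat L_\e:=J_{\hat r_\e}$ satisfies $\e:=\|\hat L_\e\|<\g$.
\end{assumption}

Let $S(t)$ be the $L^2(\mu)$--semigroup of the environment seen by the unperturbed walker, and $L$ its generator. Define, with integrals in the strong sense,
\begin{equation}\label{Sn}
S^{(0)}_\e(t)=S(t),\qquad S^{(n+1)}_\e(t)=\int_0^tS(t-s)\hat L_\e S^{(n)}_\e(s)\,ds .
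\end{equation}

\subsection{Main results}
Assumptions \ref{a:env}--\ref{a:small} are in force in Theorems \ref{t:main}--\ref{t:clt}.

\begin{theorem}[Steady state and velocity]\label{t:main}\leavevmode
\begin{enumerate}[(i)]
\item The process $(\eta_t)$ has exactly one invariant distribution $\mu_\e\ll\mu$. It is ergodic under time translations, and it is the weak limit of the law of $\eta_t$ under $P_\nu$ for every $\nu\ll\mu$. For $f\in L^2(\mu)$,
\begin{gather}
\mu_\e(f)=\mu(f)+\sum_{n\ge0}\int_0^\infty\mu\big(\hat L_\e S^{(n)}_\e(s)f\big)\,ds,\label{series}\\
\int_0^\infty\big|\mu\big(\hat L_\e S^{(n)}_\e(s)f\big)\big|\,ds\le(\e/\g)^{n+1}\|\bar f\| .\label{terms}
\end{gather}
\item The measures $\mu$ and $\mu_\e$ are mutually absolutely continuous.
\item Let $j(\eta)=\sum_yy\,r_\e(y,\eta)$ and $v=\mu_\e(j)$. Then $P_\eta(X_t/t\to v)=1$ for $\mu$--a.e.\ $\eta$.
\item One has $v=\mu(j)+\sum_{n\ge0}\int_0^\infty\mu(\hat L_\e S^{(n)}_\e(s)j)\,ds$, where
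\[
\big|\mu\big(\hat L_\e S^{(n)}_\e(s)j\big)\big|\le\e^{n+1}e^{-\g s}s^n\|j\|_\infty/n! .
\]
\end{enumerate}
\end{theorem}

\begin{remark}
In \cite{ABF}, Item (ii) requires one of two positivity conditions on the rates. Item (iii) requires \eqref{mom} with $n=2$ and, without those conditions, leaves out a set of initial configurations whose $\mu$--measure is bounded by $\e^2/(\g-\e)^2$.
\end{remark}

A function is \emph{local} if it is bounded, measurable and depends on finitely many sites. We write $f_x=f\circ\tau_x$ and $B(\ell)=\{y\in\Z^d:|y|_\infty\le\ell\}$.

\begin{theorem}\label{t:loc}
Suppose that $\mathrm{Cov}_\mu(g,f_x)\to0$ as $|x|\to\infty$ for all local $f,g$. Then $\mu_\e(f_x)\to\mu(f)$ as $|x|\to\infty$ for every local $f$.
\end{theorem}

\begin{theorem}[Exponential localization]\label{t:exp}
Suppose that there are $b,C>0$ and $R\ge1$ with the following properties.
\begin{enumerate}[(a)]
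\item Whenever $Y,Y'$ are bounded by $1$ in modulus and determined by the restrictions of $(\sigma_s)_{s\le t}$ to two subsets of $\Z^d$ at $|\cdot|_\infty$--distance $u\ge Ct$, one has $|E_\mu[YY']-E_\mu[Y]E_\mu[Y']|\le e^{-bu}$.
\item The rate $r_\e(y,\cdot)$ depends only on sites in $B(R)$, and vanishes if $y\notin B(R)$.
\end{enumerate}
Then there is $c>0$ such that $|\mu_\e(f_x)-\mu(f)|\le C_f\,e^{-c|x|_\infty}$ for all local $f$ and all $x$, with $C_f<\infty$ independent of $x$.
\end{theorem}

In \cite{ABF} it is also assumed here that $S(t)$ commutes with translations.

\begin{theorem}[Invariance principle]\label{t:clt}
Suppose that \eqref{mom} holds with $n=2$.
\begin{enumerate}[(i)]
\item Under $P_{\mu_\e}$, as $N\to\infty$, the process $\big((X_{Nt}-vNt)/\sqrt N\big)_{t\ge0}$ converges weakly to a Brownian motion with some covariance matrix $D_\e$.
\item The kernel of $D_\e$ is the orthogonal complement of $V_\e=\{y:\mu(r_\e(y,\cdot))>0\}$. In particular, $D_\e$ is non-degenerate if and only if $V_\e$ spans $\R^d$.
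\end{enumerate}
\end{theorem}

\begin{remark}
In \cite{ABF}, non-degeneracy is stated under reversibility and \eqref{mom} with $n=4$, for small $\beta=\sum_y|y|\sup_\eta|\hat r_\e(y,\eta)|$. It is tacitly assumed there that $\{y:\mu(r(y,\cdot))>0\}$ contains a basis $y_1,\dots,y_d$ of $\R^d$; otherwise $\hat r_\e=0$ is a counterexample. That statement follows from Item (ii), since all $y_i$ lie in $V_\e$ as soon as $\beta<\min_i\mu(r(y_i,\cdot))$.
\end{remark}

\section{$L^2$--perturbations of general Markov processes}\label{s:gen}

In this section and the next, $\Omega$ is any metric space. We are given a c\`adl\`ag Markov process with stationary law $\mu$, and we denote by $S(t)$ and $L$ its strongly continuous semigroup and its generator in $L^2(\mu)$. Let $\hat L_\e$ be a bounded operator on $L^2(\mu)$, of norm $\e$. By the bounded perturbation theorem \cite[Theorem III.1.3]{EN}, the operator $L_\e=L+\hat L_\e$ with domain $\cD(L)$ generates a strongly continuous semigroup $S_\e(t)$. Let $(\eta_t)$ be a second c\`adl\`ag Markov process, with laws $P_\nu$.

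\begin{assumption}\label{a:gen}
The generator $L$ satisfies \eqref{poinc}, $\kappa:=\g-\e>0$, and for all $t\ge0$ and all bounded continuous $f$,
\begin{equation}\label{ident}
S_\e(t)f(\eta)=E_\eta[f(\eta_t)]\qquad\text{for $\mu$--a.e.\ $\eta$.}
\end{equation}
\end{assumption}

We define $S_\e^{(n)}$ by \eqref{Sn}, and write $(A*B)(t)=\int_0^tA(t-s)B(s)\,ds$ for operator-valued functions.

\begin{theorem}[Invariant measure]\label{t:gen}
Under Assumption \ref{a:gen} there is a probability measure $\mu_\e=h_\e\mu$ with the following properties.
\begin{enumerate}[(i)]
\item If $\nu\ll\mu$, then $E_\nu[f(\eta_t)]\to\mu_\e(f)$ for every bounded Borel $f$.
\item For $f\in L^2(\mu)$ and $t\ge0$ one has \eqref{series}, \eqref{terms} and
\begin{equation}\label{relax}
\begin{split}
\|S_\e(t)f-\mu(S_\e(t)f)\|&\le e^{-\kappa t}\|\bar f\|,\\
|\mu(S_\e(t)f)-\mu_\e(f)|&\le(\e/\kappa)\,e^{-\kappa t}\|\bar f\| .
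\end{split}
\end{equation}
\item $\mu_\e$ is the only invariant distribution of $(\eta_t)$ that is absolutely continuous w.r.t.\ $\mu$. Moreover $\|h_\e-1\|\le\e/\kappa$ and $h_\e=1+\sum_{n\ge1}\int_0^\infty H^{(n)}(t)1\,dt$, where the operators $H^{(n)}(t)=[\hat L_\e S^{(n-1)}_\e(t)]^*$ satisfy
\[
H^{(n+1)}=H^{(n)}*H^{(1)}=H^{(1)}*H^{(n)} .
\]
\item Let $T(t)$ be the semigroup of any Markov process that preserves $\mu$ and satisfies a Poincar\'e inequality, for instance $S(t)$. Suppose that for every $t>0$, every Borel set $A$ and $\mu$--a.e.\ $\eta\notin A$, the equality $P_\eta(\eta_t\in A)=0$ implies $T(t)\one_A(\eta)=0$. Then $\mu\ll\mu_\e$.
\item For $f\in L^\infty(\mu)$, $\|S_\e(t)f-\mu_\e(f)\|_{L^2(\mu_\e)}\le(\g/\kappa)^{3/2}e^{-\kappa t/2}\|\bar f\|_\infty$.
\item $P_{\mu_\e}$ is ergodic under the time-one shift, hence under time translations.
\end{enumerate}
\end{theorem}

\section{Proof of Theorem \ref{t:gen}}\label{s:p5}

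By the monotone class theorem, \eqref{ident} holds for all bounded Borel $f$. Since $S_\e(t)1=S(t)1=1$, we have $L1=\hat L_\e1=0$. Since $\mu$ is stationary, $\mu(Lu)=0$ for $u\in\cD(L)$.

\subsection{Proof of Items (i)--(iii), except for the series}
Let $f\in\cD(L)$ and $u_t=S_\e(t)f$. Then $\frac d{dt}u_t=(L+\hat L_\e)\bar u_t$, and therefore
\[
\frac12\frac d{dt}\|\bar u_t\|^2=\mu\big(\bar u_t(L+\hat L_\e)\bar u_t\big)\le-\kappa\|\bar u_t\|^2,
\qquad
\Big|\frac d{dt}\mu(u_t)\Big|=|\mu(\hat L_\e\bar u_t)|\le\e\|\bar u_t\| .
\]
Integrating, we find
\[
\|\bar u_t\|\le e^{-\kappa t}\|\bar f\|,\qquad|\mu(u_s)-\mu(u_t)|\le(\e/\kappa)\,e^{-\kappa t}\|\bar f\|\quad(s\ge t).
\]
By density these bounds hold for all $f\in L^2(\mu)$. Thus $\mu_\e(f):=\lim_{t\to\infty}\mu(S_\e(t)f)$ exists and satisfies \eqref{relax}. By \eqref{relax} at $t=0$ and the Riesz theorem, $\mu_\e(f)=\mu(h_\e f)$ with $\|h_\e-1\|\le\e/\kappa$. By \eqref{ident}, $\mu_\e(\one_A)=\lim_tP_\mu(\eta_t\in A)$, so $\mu_\e$ is a probability measure. It is invariant, since $\mu_\e(S_\e(t)f)=\mu_\e(f)$ by definition. Adding the two bounds in \eqref{relax} gives
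\begin{equation}\label{conv}
\|S_\e(t)f-\mu_\e(f)\|\le(\g/\kappa)\,e^{-\kappa t}\|\bar f\| .
\end{equation}
If $f$ is bounded, $S_\e(t)f$ is uniformly bounded and tends to $\mu_\e(f)$ in $\mu$--probability, hence in $L^1(\nu)$ for every $\nu\ll\mu$. This proves Item (i), and with it the uniqueness in Item (iii).

The case $\hat L_\e=0$ of \eqref{relax} is the familiar bound
\begin{equation}\label{gap}
\|S(t)f-\mu(f)\|\le e^{-\g t}\|\bar f\|,
\end{equation}
which thus holds for every $\mu$--stationary Markov semigroup satisfying \eqref{poinc}.

\subsection{Proof of the series in Items (ii) and (iii)}
Put $K_n(t)=\hat L_\e S^{(n)}_\e(t)$. By \eqref{Sn}, $K_n$ is the convolution of $n+1$ copies of $K_0$. By \eqref{gap}, $K_0(t)f=\hat L_\e S(t)\bar f$ has norm at most $\e e^{-\g t}\|\bar f\|$. Convolving these exponentials yields
\begin{equation}\label{Kn}
\|K_n(t)f\|\le\e^{n+1}e^{-\g t}\,\frac{t^n}{n!}\,\|\bar f\|,
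\end{equation}
which implies \eqref{terms}. The operator $K=\int_0^\infty K_0(t)\,dt$ has norm at most $\e/\g<1$, and $\int_0^\infty K_n(t)\,dt=K^{n+1}$ by Fubini's theorem.

Invariance gives $\mu_\e(Lu)=-\mu_\e(\hat L_\e u)$ for $u\in\cD(L)$. So $\frac d{dt}\mu_\e(S(t)f)=-\mu_\e(K_0(t)f)$ for $f\in\cD(L)$. Integrating over $[0,\infty)$ and using \eqref{gap}, we get
\[
\mu_\e(f)=\mu(f)+\mu_\e(Kf),
\]
and this extends to $L^2(\mu)$ by density. Iterating gives $\mu_\e(f)=\sum_{n\ge0}\mu(K^nf)$, which is \eqref{series}. The series for $h_\e$ is the adjoint form of \eqref{series}, and converges in norm by \eqref{Kn}. The recursion is the adjoint of $K_n=K_0*K_{n-1}=K_{n-1}*K_0$.

\subsection{Proof of Item (iv)}
Let $A=\{h_\e=0\}$. By invariance $P_{\mu_\e}(\eta_t\in A)=0$, so $P_\eta(\eta_t\in A)=0$ for $\mu$--a.e.\ $\eta\notin A$. By the hypothesis and \eqref{gap} for $T(t)$,
\[
0=\mu\big(\one_{A^c}\,T(t)\one_A\big)\longrightarrow\mu(A^c)\mu(A)\qquad(t\to\infty).
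\]
As $\mu(A^c)>0$, we get $\mu(A)=0$.

\subsection{Proof of Item (v)}
Here we argue as in \cite{ABF}. Let $w=S_\e(t)f-\mu_\e(f)$. By \eqref{ident} and \eqref{relax} at $t=0$, $\|w\|_\infty\le\|f-\mu_\e(f)\|_\infty\le(\g/\kappa)\|\bar f\|_\infty$. Also $\|h_\e\|\le\g/\kappa$. Insert these bounds and \eqref{conv} into $\mu_\e(w^2)\le\|w\|_\infty\|h_\e\|\,\|w\|$.

\subsection{Proof of Item (vi)}\label{ss:erg}
Let $\theta$ be the time-one shift and $\cF_k$ the $\sigma$--algebra of the path up to time $k$. For bounded functionals $F$ of the path, the Markov property reads
\begin{equation}\label{markov}
E_{\mu_\e}[F\circ\theta^k\mid\cF_k]=E_{\eta_k}[F] .
\end{equation}
Suppose that $F\circ\theta=F$ and put $\psi(\eta)=E_\eta[F]$. Then $\psi(\eta_k)=E_{\mu_\e}[F\mid\cF_k]$. Conditioning on $\cF_0$ gives $S_\e(k)\psi=\psi$ $\mu_\e$--a.s., so $\psi$ is $\mu_\e$--a.s.\ constant by \eqref{conv}. By martingale convergence, $F=\lim_k\psi(\eta_k)$ is a.s.\ constant. \qed

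\section{A construction of the walker}\label{s:con}

We return to the setting of Section \ref{s:rw} and use the standard thinning construction, as in \cite{RV}. Let $\lambda_y=\sup_\eta r_\e(y,\eta)$ and $\lambda=\sum_y\lambda_y<\infty$. Independently of the environment, take independent Poisson clocks of rates $\lambda_y$, $y\in\Z^d$, whose rings carry independent uniform marks in $[0,1]$. When clock $y$ rings at time $t$ with mark $U$, the walker jumps by $y$ if $U\lambda_y<r_\e(y,\tau_{X_{t-}}\sigma_t)$. We record three consequences.

\smallskip
\noindent\emph{Standing still.} With probability $e^{-\lambda t}$ no clock rings in $[0,t]$. Hence, for every event $\mathcal A$ determined by the environment and every $\nu$,
\begin{equation}\label{still}
P_\nu\big(\mathcal A\cap\{X_t=0\}\big)\ge e^{-\lambda t}P_\nu(\mathcal A).
\end{equation}

\noindent\emph{Moments.} The variable $W=\sup_{t\le1}|X_t|$ is at most $\sum_y|y|N_y$, where $N_y$ counts the rings of clock $y$ in $[0,1]$. This sum has mean $\sum_y|y|\lambda_y$ and variance $\sum_y|y|^2\lambda_y$. So $\sup_\eta E_\eta[W^n]<\infty$ if \eqref{mom} holds with $n\in\{1,2\}$. The expected number of jumps by $y$ in $[0,1]$ is the integrated rate $\int_0^1E_\nu[r_\e(y,\eta_s)]\,ds$.

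\smallskip
\noindent\emph{Markov property.} From now on, ``path'' means $(\eta_t,X_t)_{t\ge0}$, and $\theta$ maps it to $(\eta_{t+1},X_{t+1}-X_1)_{t\ge0}$. The clocks after time $k$ are independent of the past. The environment is Markov and, from $\mu$--a.e.\ starting point, its law commutes with translations. Hence $E_\nu[F\circ\theta^k\mid\cF_k]=E_{\eta_k}[F]$ for all $\nu\ll\mu$.

\section{Proof of Theorem \ref{t:main} (steady state and velocity)}\label{s:p1}

\subsection{Reduction to Section \ref{s:gen} and proof of Items (i) and (iv)}
As in \cite{ABF}, we first check Assumption \ref{a:gen}. Uniform convergence implies convergence in $L^2(\mu)$, so $\cD\subset\cD(L)\cap\cD(L_\env)$ and $L=L_\env+J_r$ on $\cD$. Being dense in $L^2(\mu)$ and preserved by $S(t)$, the space $\cD$ is a core for $L$ \cite[Proposition II.1.7]{EN}.

Since $\mu$ is stationary for both $L$ and $L_\env$, we have $\mu(J_rf)=0$ on $\cD$, hence on $C(\Omega)$. The pointwise inequality $2fJ_rf\le J_r(f^2)$ then gives $\mu(fJ_rf)\le0$. So $L$ inherits \eqref{poinc} from $L_\env$ on $\cD$, and therefore on $\cD(L)$.

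For $f\in\cD$, the function $u_t(\eta)=E_\eta[f(\eta_t)]$ stays in $\cD$ and solves $\frac d{dt}u_t=L_\e u_t$, by Assumption \ref{a:feller}. Thus $s\mapsto S_\e(t-s)u_s$ has zero derivative, and $u_t=S_\e(t)f$. By density, \eqref{ident} holds on $C(\Omega)$.

Theorem \ref{t:gen} now gives Item (i). Item (iv) is \eqref{series} and \eqref{Kn} applied to $a\cdot j$, for unit vectors $a\in\R^d$.

\subsection{Proof of Item (ii)}
By \eqref{still}, $P_\eta(\eta_t\in A)\ge e^{-\lambda t}P_\eta(\sigma_t\in A)$. So Theorem \ref{t:gen}--(iv) applies with $T(t)=S_\env(t)$.

\subsection{Proof of Item (iii)}\label{ss:lln}
By Section \ref{s:con}, \eqref{markov} holds for functionals of the path $(\eta_t,X_t)_{t\ge0}$. Hence $\theta$ preserves the law of this path under $P_{\mu_\e}$, and it is ergodic by the argument of Section \ref{ss:erg}, word for word. Now
\[
X_k=\sum_{i<k}X_1\circ\theta^i,\qquad|X_t-X_k|\le W\circ\theta^k\quad(k\le t\le k+1),\qquad E_{\mu_\e}[X_1]=\mu_\e(j)=v .
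\]
Birkhoff's theorem, applied to $X_1$ and to $W$, gives $X_k/k\to v$ and $(W\circ\theta^k)/k\to0$. So $X_t/t\to v$ holds $P_{\mu_\e}$--a.s., and by Item (ii) also $P_\mu$--a.s. \qed

\section{Proof of Theorems \ref{t:loc} and \ref{t:exp}}\label{s:p23}

\subsection{Proof of Theorem \ref{t:loc}}
As in \cite{ABF}, we approximate the density. For local $g$,
\[
|\mu_\e(f_x)-\mu(f)|=|\mathrm{Cov}_\mu(h_\e,f_x)|\le|\mathrm{Cov}_\mu(g,f_x)|+\|h_\e-g\|\,\|f\| .
\]
Let $|x|\to\infty$, and use that local functions are dense in $L^2(\mu)$. \qed

\subsection{Proof of Theorem \ref{t:exp}}
We may assume that $\mu(f)=0$, that $|f|\le1$, that $f$ depends on the sites in $B(\ell)$, and that $m=|x|_\infty\ge4\ell$. Put $t=m/(4C+16R\lambda)$. Let $\mathcal G$ be the event that there are at most $m/(4R)$ rings in $[0,t]$. By the exponential Markov inequality,
\[
P_\mu(\mathcal G^c)\le e^{-m/(4R)+(e-1)\lambda t}\le e^{-m/(8R)} .
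\]
On $\mathcal G$, up to time $t$, the walker visits and inspects only sites in $B(m/4)$. So $p_y=P_\mu(\mathcal G,\,X_t=y\mid\sigma)$ vanishes for $y\notin B(m/4)$, and it is determined by the restriction of $(\sigma_s)_{s\le t}$ to $B(m/4)$. For $y\in B(m/4)$, the variable $f_{x+y}(\sigma_t)$ has mean zero and depends on sites at distance at least $m/4\ge Ct$ from that box. By (a),
\begin{align*}
|\mu(S_\e(t)f_x)|&\le P_\mu(\mathcal G^c)+\sum_{y\in B(m/4)}\big|E_\mu[p_y\,f_{x+y}(\sigma_t)]\big|\\
&\le e^{-m/(8R)}+(m/2+1)^de^{-bm/4} .
\end{align*}
By \eqref{relax}, $\mu_\e(f_x)$ differs from $\mu(S_\e(t)f_x)$ by at most $(\e/\kappa)e^{-\kappa t}$. All three terms decay exponentially in $m$, at rates independent of $f$. \qed

\section{Proof of Theorem \ref{t:clt}}\label{s:p4}

\subsection{Proof of Item (i)}
We use the classical martingale invariance principle: if $(\xi_k)_{k\ge0}$ is a stationary ergodic sequence of square integrable $\R^d$--valued martingale differences, then $\big(N^{-1/2}\sum_{k<\lfloor Nt\rfloor}\xi_k\big)_{t\ge0}$ converges weakly to a Brownian motion with covariance matrix $E[\xi_0\xi_0^{\mathsf T}]$. See \cite[Theorem 18.3]{Bi} for $d=1$, and \cite[Theorem 7.1.4]{EK} together with Birkhoff's theorem for any $d$.

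The function $\phi(\eta)=E_\eta[X_1]-v$ is bounded, and $\mu_\e(\phi)=0$. By \eqref{conv} and Theorem \ref{t:gen}--(v), the series $g=\sum_{k\ge0}S_\e(k)\phi$ converges both in $L^2(\mu)$ and in $L^2(\mu_\e)$. Since $f\mapsto E_\cdot[f(\eta_1)]$ is a contraction of $L^2(\mu_\e)$, we have $g(\eta)-E_\eta[g(\eta_1)]=\phi(\eta)$ for $\mu_\e$--a.e.\ $\eta$. This says that the square integrable variable
\begin{equation}\label{xi}
\xi=X_1-v+g(\eta_1)-g(\eta_0)
\end{equation}
satisfies $E_\eta[\xi]=0$ for $\mu_\e$--a.e.\ $\eta$. By \eqref{markov} and Section \ref{ss:lln}, the variables $\xi_k=\xi\circ\theta^k$ are stationary ergodic martingale differences.

Put $Y=W+|v|+|g(\eta_0)|\in L^2(P_{\mu_\e})$. Telescoping \eqref{xi} gives
\[
\Big|X_t-vt-\sum_{k<\lfloor t\rfloor}\xi_k\Big|\le Y+Y\circ\theta^{\lfloor t\rfloor} .
\]
This error is negligible, because for all $T,\delta>0$,
\[
P_{\mu_\e}\Big(\max_{k\le NT}Y\circ\theta^k>\delta\sqrt N\Big)\le(NT+1)\,P_{\mu_\e}(Y^2>\delta^2N)\longrightarrow0 .
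\]
Item (i) follows, with $D_\e=E_{\mu_\e}[\xi\xi^{\mathsf T}]$.

\subsection{Proof of Item (ii)}
Let $a\in\R^d$ and $G=a\cdot g\in L^2(\mu)$. By Theorem \ref{t:main}--(ii), $P_\mu$ and $P_{\mu_\e}$ have the same null sets. So $D_\e a=0$ if and only if $a\cdot\xi=0$ $P_\mu$--a.s., that is,
\begin{equation}\label{cob}
a\cdot X_1=a\cdot v+G(\eta_0)-G(\eta_1)\qquad P_\mu\text{--a.s.}
\end{equation}

Assume \eqref{cob}, and let $\mathcal A=\{G(\sigma_1)\ne G(\sigma_0)+a\cdot v\}$. Then $\mathcal A\cap\{X_1=0\}$ is a null set, and by \eqref{still} so is $\mathcal A$. Thus
\[
G(\sigma_1)=G(\sigma_0)+a\cdot v\qquad P_\mu\text{--a.s.}
\]
Taking expectations gives $a\cdot v=0$. Conditioning on $\sigma_0$ gives $S_\env(1)G=G$, so $G$ is a.s.\ constant by \eqref{gap}. Now \eqref{cob} says that $a\cdot X_1=0$ a.s. On the other hand, the event that exactly one ring occurs in $[0,1]$ and produces a jump by $y$ has $P_\mu$--probability $e^{-\lambda}\mu(r_\e(y,\cdot))$. Hence $a\cdot y=0$ for all $y\in V_\e$.

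Conversely, let $a$ be orthogonal to $V_\e$. For $y\notin V_\e$, the expected number of jumps by $y$ in $[0,1]$ under $P_{\mu_\e}$ is $\mu_\e(r_\e(y,\cdot))=0$. So $a\cdot X_1=0$ a.s. Then $a\cdot v=0$, $a\cdot\phi=0$ and $G=0$ a.s., and \eqref{cob} holds. \qed

\end{document}
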